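\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\nb}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spb}{\mathbf{S}}
\newcommand{\Sodd}{\mathbf{S}_{\mathrm{odd}}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proof}{\textbf{Proof.}\hskip2mm}
\newcommand{\qed}{\ensuremath{\quad\Box}}

\title{An elementary proof of the lower bound for the Dirac operator\\
on quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp estimate $\lambda^2\geq\frac{m+3}{m+2}\frac{\kappa}{4}$ for the Dirac
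eigenvalues of a compact spin quaternionic K\"ahler manifold $M^{4m}$ of positive
scalar curvature $\kappa$ is obtained from the divergence of one explicit 1-form.
The gradient term in this divergence is nonnegative on one of the two half-spinor
bundles, because an odd integer has absolute value at least one. The proof uses
neither representation theory nor the eigenbundles of the Kraines form.
\end{abstract}

\section{Introduction}

Friedrich \cite{Fr} proved that each eigenvalue $\lambda$ of the Dirac operator $D$
of a compact spin manifold $M^n$ with positive scalar curvature $\kappa$ obeys
\begin{equation}\label{friedrich}
  \lambda^2\geq\frac{n}{n-1}\,\frac{\min_M\kappa}{4}\,.
\end{equation}
By a theorem of Hijazi \cite{Hi}, a nonzero parallel form of degree different from
$0$ and $n$ rules out equality. The optimal bounds for K\"ahler manifolds are due
to Kirchberg \cite{Ki1,Ki2}. For quaternionic K\"ahler manifolds $M^{4m}$, Hijazi
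and Milhorat \cite{HM} conjectured that the optimal bound is the value which
Milhorat \cite{Mi} had computed on the quaternionic projective space, and they
confirmed this for $m=2,3$.

The general case is the main theorem of Kramer's preprint \cite{Kr}. He lifts
spinors to an $\SO(3)$-bundle over $M$ and studies four twistor operators, whose
coefficients are found by computer. Kramer, Semmelmann and Weingart \cite{KSW1}
proved the theorem from a system of six Weitzenb\"ock formulas; a variant in terms
of Clifford algebra can be found in \cite{Ha}. Semmelmann and Weingart \cite{SW}
deduced it from a comparison of twisted Dirac operators with Laplacians, and it
also follows from Homma's Weitzenb\"ock formulas for quaternionic K\"ahlerian
gradients \cite{Ho}. These last two derivations are short once the general theory
is in place. All of these proofs split the spinor bundle $\spb$ into its $m+1$
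irreducible summands $\spb_r$ under $\Sp(1)\times\Sp(m)$, decompose tensor products
such as $T^*M\otimes\spb_r$, and calculate constants attached to the pieces.

The purpose of this note is to give a proof without these three steps.

\begin{Theorem}\label{main}
If $\lambda$ is an eigenvalue of the Dirac operator on a compact spin quaternionic
K\"ahler manifold $M^{4m}$ with scalar curvature $\kappa>0$, then
\begin{equation}\label{bound}
  \lambda^2\geq\frac{m+3}{m+2}\,\frac{\kappa}{4}\,.
\end{equation}
\end{Theorem}

As usual, $M$ is connected and $m\geq2$ is part of the definition. For $m=1$ the
inequality is just \eqref{friedrich} with $n=4$.

Three ingredients come from earlier work. The curvature identity in
Section~\ref{curv} is classical and goes back to Berger and Ishihara; see \cite{Is}
and \cite[14.39, 14.40]{Be}. Its proof is included, so that no theorem of
quaternionic geometry has to be quoted. The integration by parts in
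Section~\ref{est} contains, in undecomposed form, one of the Weitzenb\"ock formulas
of \cite{KSW1} and \cite[Theorem 6.2]{Ho}. The idea of moving an eigenspinor into
a more favourable subbundle is used in \cite[Proposition 4.5]{SW} to pass from
$\spb_0$ to $\spb_1$. The closest earlier argument is Homma's, which is recalled in
Section~\ref{further}. The simplification made here is to work on a whole
half-spinor bundle. There the parity count of Lemma~\ref{parity} and the completion
of a square already give the sharp constant.

\section{Quaternionic K\"ahler manifolds, a curvature trace}\label{curv}

The holonomy of $(M^{4m},g)$ is contained in $\Sp(1)\cdot\Sp(m)$. Thus there is a
parallel subbundle $E\subset\mathrm{End}(TM)$, locally spanned by orthogonal almost
complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. Two such frames differ
by an $\SO(3)$-valued function. The curvature $R(X,Y)=\nb^2_{X,Y}-\nb^2_{Y,X}$
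takes values in the orthogonal sum $E\oplus\mathfrak{sp}(m)$, where
$\mathfrak{sp}(m)$ consists of the skew endomorphisms commuting with $E$.
Throughout, $e_1,\dots,e_{4m}$ is a local orthonormal frame,
$\Ric(X)=\sum_jR(X,e_j)e_j$, and
\[
  \nu:=\frac{\kappa}{4(m+2)}\,,\qquad
  \rho_a:=\frac12\sum_jR(e_j,J_ae_j)\,,\quad a=1,2,3\,.
\]
The right-hand side of \eqref{bound} equals $\frac{\kappa}{4}+\nu$.

\begin{Lemma}\label{trace}
The scalar curvature is constant, and $\rho_a=-\nu J_a$.
\end{Lemma}
\proof
Pair symmetry gives $g(\rho_aX,Y)=\frac12\sum_jg(R(X,Y)e_j,J_ae_j)$. So the
$E$-component of $R(X,Y)$ is $\frac1{2m}\sum_ag(\rho_aX,Y)J_a$, and
\[
  [R(X,Y),J_1]=\frac1m\big(g(\rho_3X,Y)J_2-g(\rho_2X,Y)J_3\big)\,.
\]
Replacing the frame $e_j$ by $J_1e_j$ shows that
$\sum_jR(J_1e_j,X)e_j=\sum_jR(X,e_j)J_1e_j$. The first Bianchi identity therefore
yields
\[
  \rho_1X=-\sum_jR(X,e_j)J_1e_j
         =-J_1\Ric(X)-\frac1m\big(J_2\rho_3X-J_3\rho_2X\big)\,.
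\]
After multiplication by $mJ_1$ and cyclic permutation of the indices, this reads
\[
  (m-1)J_a\rho_a=m\Ric-\sum_bJ_b\rho_b\,,\qquad a=1,2,3\,.
\]
Since $m\geq2$, the endomorphism $B:=J_a\rho_a$ does not depend on $a$, and
$B=\frac{m}{m+2}\Ric$.

As $B$ is symmetric and $\rho_a=-J_aB$ is skew, $B$ commutes with each $J_a$. From
$\rho_1\in E\oplus\mathfrak{sp}(m)$ one gets $-2J_3B=[\rho_1,J_2]\in E$. Hence $B$
is a linear combination of $\id,J_1,J_2$, and by symmetry a multiple of $\id$.
So $g$ is Einstein, $\kappa$ is constant by the contracted second Bianchi identity,
and $B=\nu\,\id$. \qed

Clifford multiplication is normalized by $X\cdot X=-|X|^2$, and $\la\cdot,\cdot\ra$
is the real part of the Hermitian product on $\spb$. Two standard formulas, valid
on every spin manifold, will be used: the formula for the spinor curvature and the
Schr\"odinger--Lichnerowicz formula \cite[Chapter II, \S4 and \S8]{LM},
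\begin{equation}\label{standard}
  R^{\spb}(X,Y)=\frac14\sum_je_j\cdot R(X,Y)e_j\,,\qquad
  D^2=\nb^*\nb+\frac{\kappa}{4}\,.
\end{equation}
Let $A_a$ be Clifford multiplication by half the K\"ahler form of $J_a$:
\[
  A_a:=\frac14\sum_je_j\cdot J_ae_j\,.
\]
The tensor $\sum_je_j\otimes J_ae_j$ is skew. Hence \eqref{standard} and
Lemma~\ref{trace} give, for every spinor field $\psi$,
\begin{equation}\label{ricci}
  \sum_j\nb^2_{e_j,J_ae_j}\psi=\frac12\sum_jR^{\spb}(e_j,J_ae_j)\psi
  =-\nu A_a\psi\,.
\end{equation}

\section{The odd half of the spinor bundle}

The complex structures in a fibre of $E$ form a 2-sphere, so they all induce the
same orientation. Let $\omega=e_1\cdots e_{4m}$ be the volume element of this
orientation. It is parallel, satisfies $\omega^2=1$ and anticommutes with tangent
vectors, hence with $D$. The half-spinor bundle
\[
  \Sodd:=\{\varphi\in\spb:\ \omega\varphi=-\varphi\}
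\]
is preserved by $\nb$. Its name is explained by the next proof.

\begin{Lemma}\label{parity}
For $\varphi\in\Sodd$ and $a=1,2,3$ one has $|A_a\varphi|\geq|\varphi|$.
\end{Lemma}
\proof
Choose the frame so that $e_{2l}=J_ae_{2l-1}$, and put
$\sigma_l=e_{2l-1}\cdot e_{2l}$ for $l=1,\dots,2m$. Then
\[
  A_a=\tfrac12(\sigma_1+\dots+\sigma_{2m})\,,\qquad
  \omega=\sigma_1\cdots\sigma_{2m}\,.
\]
The $\sigma_l$ are commuting skew-Hermitian operators with square $-1$, so they
have a common orthonormal eigenbasis. If $k$ of them act on a basis vector by $-i$
and the others by $i$, then $A_a$ acts by $i(m-k)$ and $\omega$ by $(-1)^{m-k}$.
Thus $\Sodd$ is spanned by the basis vectors for which $m-k$ is odd, and for these
$|m-k|\geq1$. \qed

\begin{Lemma}\label{transfer}
If $\lambda$ is an eigenvalue of $D$, there is a nonzero $\psi\in\Gamma(\Sodd)$
with $D^2\psi=\lambda^2\psi$.
\end{Lemma}
\proof
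Since $\kappa>0$, \eqref{standard} gives $\lambda\neq0$. Let
$D\varphi=\lambda\varphi$ with $\varphi\neq0$. Then $\omega\varphi$ is an
eigenspinor for $-\lambda\neq\lambda$, so $\psi=\varphi-\omega\varphi$ is nonzero
and has the required properties. \qed

\section{Lower bound for the spectrum of $D$}\label{est}

\textbf{Proof of Theorem \ref{main}.}\hskip2mm
Take $\psi$ as in Lemma~\ref{transfer}. By \eqref{standard},
\begin{equation}\label{laplace}
  \sum_j\nb^2_{e_j,e_j}\psi=\Big(\frac{\kappa}{4}-\lambda^2\Big)\psi\,.
\end{equation}
Consider the 1-form
\begin{equation}\label{beta}
  \beta(X):=\sum_a\big\la A_a\nb_X\psi-\nb_{J_aX}\psi\,,\,A_a\psi\big\ra\,.
\end{equation}
Because $A_a$ depends linearly on $J_a$, the sum is unchanged by a rotation of the
frame $J_1,J_2,J_3$. So $\beta$ is defined on all of $M$.

To calculate $\dv\beta=\sum_j(\nb_{e_j}\beta)(e_j)$ at a point $x$, extend the
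$e_j$ and the $J_a$ from $x$ by radial parallel transport. Then $\nb e_j$,
$\nb J_a$ and $\nb A_a$ vanish at $x$. The derivative of the first factor in
\eqref{beta} is given by \eqref{laplace} and \eqref{ricci}, so that
\begin{equation}\label{div}
  \dv\beta=\Big(\frac{\kappa}{4}+\nu-\lambda^2\Big)\sum_a|A_a\psi|^2
  +\sum_{a,j}\big\la A_a\nb_{e_j}\psi-\nb_{J_ae_j}\psi\,,\,
   A_a\nb_{e_j}\psi\big\ra\,.
\end{equation}
Apply $2\la u-v,u\ra=|u-v|^2+|u|^2-|v|^2$ to the last sum. For each $a$ the vectors
$J_ae_j$ form an orthonormal frame, so
$\sum_j|\nb_{J_ae_j}\psi|^2=\sum_j|\nb_{e_j}\psi|^2$. Since $\int_M\dv\beta=0$, the
result is
\begin{equation}\label{identity}
\begin{split}
  2\Big(\lambda^2-\frac{\kappa}{4}-\nu\Big)\int_M\sum_a|A_a\psi|^2
  ={}&\int_M\sum_{a,j}\big|A_a\nb_{e_j}\psi-\nb_{J_ae_j}\psi\big|^2\\
  &+\int_M\sum_{a,j}\Big(|A_a\nb_{e_j}\psi|^2-|\nb_{e_j}\psi|^2\Big)\,.
\end{split}
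\end{equation}
Both $\psi$ and $\nb_{e_j}\psi$ take values in $\Sodd$. By Lemma~\ref{parity} the
right-hand side is nonnegative and the integral on the left is positive. Therefore
\[
  \lambda^2\geq\frac{\kappa}{4}+\nu=\frac{m+3}{m+2}\,\frac{\kappa}{4}\,.\qed
\]

\section{What else does the calculation give?}\label{further}

This section is not needed for Theorem~\ref{main}. Kramer \cite{Kr} suggested
looking for a Killing-type equation to describe the limiting case, and such an
equation was found in \cite{KSW3}. The identity \eqref{identity} leads to a
criterion which involves a single spinor field.

\begin{Proposition}
The bound \eqref{bound} is attained if and only if some nonzero
$\psi\in\Gamma(\Sodd)$ satisfies
\begin{equation}\label{CR}
  \nb_{J_aX}\psi=A_a\nb_X\psi\qquad\text{for all $X\in TM$ and $a=1,2,3$.}
\end{equation}
\end{Proposition}
\proof
In the case of equality, \eqref{CR} follows from \eqref{identity}. Conversely,
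taking the divergence of \eqref{CR} and using \eqref{ricci} gives
$A_a(\nb^*\nb\psi-\nu\psi)=0$. As $A_a$ is injective on $\Sodd$, it follows that
$D^2\psi=(\frac{\kappa}{4}+\nu)\psi$. \qed

The bound is attained on the quaternionic projective space \cite{Mi} and on no
other manifold \cite{KSW2}. These two facts are not reproved here.

\textbf{Remark.}\hskip2mm
The finer estimates of \cite{KSW1} on the individual summands $\spb_r$ can also be
recovered. The following is the argument of \cite{Ho} in the present notation. The
bundle $\spb_r$ is the eigenbundle of the parallel operator $C=-\sum_aA_a^2$ for
the eigenvalue $r(r+2)$. On spinor-valued 1-forms define the symmetric operator
$(Q\xi)(X)=-\sum_aA_a\xi(J_aX)$. The relation $[A_1,A_2]=2A_3$ and its cyclic
permutations give $Q^2=C+2Q$, so the eigenvalues of $Q$ on $T^*M\otimes\spb_r$ lie
in $\{-r,r+2\}$. These are Homma's conformal weights for $\Sp(1)$. For
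$\psi\in\Gamma(\spb_r)$, integrating the divergence of the second term of
\eqref{beta} yields
\[
  \nu\,r(r+2)\int_M|\psi|^2=\int_M\la Q\nb\psi,\nb\psi\ra
  \leq(r+2)\int_M|\nb\psi|^2\,.
\]
Hence $D^2\geq\frac{m+r+2}{m+2}\,\frac{\kappa}{4}$ on $\Gamma(\spb_r)$.

\end{document}
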